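\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bg}{\boldsymbol{\mathfrak g}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
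\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sL}{\mathsf L}
\newcommand{\Cent}{\operatorname{Cent}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{The Hidden Symmetries of Atoms and Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all differential operators, of every order, that commute with the Schr\"odinger operator of an atom or molecule with fixed nuclei. Symmetries beyond energy and rotations occur only for one electron with one or two nuclei. We show that no smooth electric or magnetic field can enlarge the algebra of principal symbols. In particular, three non-collinear nuclei leave only the polynomials in the energy, whatever the field. With two or more electrons, we prove that no smooth external potential admits a hidden symmetry. The main tool is the restriction of the algebraic family of regular solutions to the complex null cone of a collision.
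\end{abstract}
\maketitle

\section{Introduction}

An atom is invariant under rotations, and a linear molecule is invariant under the rotations about its axis. In two classical cases there is more. The Schr\"odinger operator of hydrogen commutes with the Runge-Lenz vector \cite{Pauli,Fock,Bargmann}, and that of the hydrogen molecular ion commutes with a second-order operator that comes from separation in spheroidal coordinates \cite{EH,CJ}. These \emph{hidden symmetries} are the reason that the two systems can be solved.

Does any other atom or molecule have a hidden symmetry, perhaps of very high order, or for special charges and positions of the nuclei? Can one be created by a well-chosen external field? We shall answer the first question completely. We shall answer the second for every molecule that is not linear, and, in the case of electric fields, for every system with more than one electron.

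In suitable units, the operator for $N\ge1$ electrons and $M\ge 1$ nuclei at distinct points $a_1,\dots,a_M\in\R^3$ is
\[
T_0=-\sum_{i}\Delta_i-\sum_{i,\alpha}\frac{2\gamma_\alpha}{|x_i-a_\alpha|}+\sum_{i<j}\frac{2\kappa}{|x_i-x_j|}.
\]
We assume only that the real constants $\gamma_\alpha$ and $\kappa$ are nonzero. Let $\Cent(T_0)$ be the algebra of differential operators that commute with $T_0$. Their coefficients must be smooth away from collisions, but no growth condition is imposed, either at collisions or at infinity. Let $\fk$ be the complex Lie algebra of infinitesimal rotations that fix every nucleus.

For hydrogen, Higson and Subag \cite{HS} assembled the angular momentum and Runge-Lenz operators $L$ and $R$ into a Lie algebra $\bg$ over $\C[T_0]$, and they studied its action on the family of regular solutions, parametrized by the energy. Their algebra heads our list.

\begin{theorem*}[See Section~\ref{sec-symbols}]
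The algebra $\Cent(T_0)$ is as follows.
\begin{enumerate}[\rm (a)]
\item If $N=M=1$, it is the quotient of the enveloping algebra $\cU(\bg)$ by the relations $R\cdot L=0$ and $T_0L^2-R^2=T_0+\gamma_1^2$.
\item If $N=1$ and $M=2$, it is the polynomial algebra on $T_0$, the axial angular momentum and the separation operator.
\item In every other case it is $\C[T_0]\otimes\cU(\fk)$.
\end{enumerate}
\end{theorem*}

So helium, for instance, has no hidden symmetry of any order, whatever the charge of its nucleus.

The theorem is a consequence of a local result that is much stronger. Let $\Omega\subseteq\R^3$ be a connected open set containing the nuclei, and let $T=T_0+E$, where $E$ is \emph{any} operator of order at most one with smooth coefficients on $\Omega^N$. This allows arbitrary electric and magnetic fields, as well as smooth many-body forces. Write $\gr\Cent(T)$ for the algebra of principal symbols of the operators that commute with $T$.

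\begin{theorem*}[See Sections~\ref{sec-one} and \ref{sec-several}]
For every such perturbation,
\[
\gr\Cent(T)\subseteq\gr\Cent(T_0).
\]
In particular, if the nuclei do not lie on a line, then $\Cent(T)=\C[T]$.
\end{theorem*}

The perturbation need not be small, generic or analytic. For one electron, the result says that three non-collinear Coulomb singularities exclude every nontrivial symmetry, whatever the potential does between them.

For atoms and linear molecules it remains to decide which of the permitted symbols occur.

\begin{theorem*}[See Section~\ref{sec-several}]
Let $N\ge2$ and $E=\sum_iW(x_i)$, where $W$ is any smooth function on $\Omega$. Then $\Cent(T)=\C[T]\otimes\cU(\fk_W)$, where $\fk_W$ consists of the elements of $\fk$ that annihilate $W$.
\end{theorem*}

\begin{theorem*}[See Section~\ref{sec-linear}]
Let $N=1$ and $M\ge2$, and let $E$ be a Schwartz function on $\R^3$. Then $\Cent(T)$ is a polynomial algebra on at most three operators, each of order at most two.
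\end{theorem*}

Here is the method. Near a collision $r=0$ we construct formal regular solutions of $T\psi=\lambda\psi$, treating the energy $\lambda$ as an indeterminate, in the spirit of \cite{HS}. Over the real numbers the equation $r=0$ defines a point of $\R^3$, but over the complex numbers it defines a cone. We expand the solutions about this cone and keep the highest power of $\lambda$ in each coefficient. The perturbation then disappears, and what remains is a sequence of rational functions of the angular momentum $\ell$. The $j$th of them has a new pole at $\ell=-(j+1)/2$, and for odd $j$ this is so precisely because the charge is nonzero. These poles force the principal symbol of a symmetry to vanish to high order on the null lines through the collision. The conditions from different collisions can then be compared by elementary algebra.

Let us indicate what was known. That $L$, $R$ and $T_0$ generate the symmetries of hydrogen was stated by Drokin, Shapovalov and Shirokov \cite{DSS}. The relations among the generators were studied, in a more general setting, by Feigin and Hakobyan \cite{FH}, and the presentation in (a) was proposed in \cite[Sec.~2]{HS}. We therefore regard (a) as a new proof of an essentially known fact. The double cover $r^2=x^2$ on which we work is the cone that Bernstein and Subag use as a model for hydrogen \cite{BSa,BSb}.

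In classical mechanics, the non-existence of integrals goes back to Bruns \cite{Bruns}. For three or more fixed centers, Bolotin \cite{Bolotin} excluded analytic integrals in the plane, and Knauf and Taimanov \cite{KnT} excluded complete analytic integrability in space, at high energy and for non-collinear centers. Our count of vanishing orders in Section~\ref{sec-one} is a three-dimensional relative of the counts of zeros used for two degrees of freedom by Kolokoltsov \cite{Kol} and by Kozlov and Treschev \cite{KT16}. These results do not apply directly to our problem, since an operator that commutes with $T$ for one value of Planck's constant need not come from a classical integral. Commuting differential operators have been restricted for other kinds of potential, such as sums of exponentials \cite{KT04} and potentials with inverse-square singularities on hyperplanes \cite{Tan}.

Two limits of our results should be stated. They concern differential operators only. And for a single electron and a single nucleus we obtain the bound on $\gr\Cent(T)$, but we do not classify the external fields in which some hidden symmetry survives.

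\section{Coulomb Operators and Their Symbols}
\label{sec-symbols}

This section contains the precise statement of the main theorem, its immediate consequences, and a first restriction on principal symbols.

\subsection{Notation}
We keep $T=T_0+E$ as in the introduction. We place $a_1$ at the origin and, if $M\ge2$, we place $a_2$ on the third coordinate axis. The \emph{collision planes} are the subspaces $x_i=a_\alpha$ and $x_i=x_j$. They have codimension three, so their complement in $\Omega^N$ is connected. The elements of $\Cent(T)$ are operators with smooth complex coefficients on this complement.

The symbol of an operator is obtained by writing its coefficients on the left and replacing the gradient in $x_i$ by a vector variable $p_i$. Dot products and squares of vectors are complex-bilinear, and a vector $p$ is \emph{null} if $p^2=0$. The operators $-T$ and $L=\sum_i x_i\times\partial_{x_i}$ have principal symbols
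\[
h=\sum_ip_i^2\qquad\text{and}\qquad \sL=\sum_ix_i\times p_i .
\]
We identify $\fk$ with a space of linear forms in $\sL$. It has dimension three for an atom, one for a linear molecule, and zero otherwise.

\subsection{The known symmetries and the main theorem}
\label{subsec-main}
If $N=M=1$, then $T_0$ commutes with the components of
\[
K=\tfrac12(\partial\times L-L\times\partial)+\gamma_1\frac{x}{|x|},
\]
whose principal symbol is
\[
\sA=p\times\sL=p^2x-\sD p,\qquad \sD=x\cdot p .
\]
The Runge-Lenz vector of \cite{HS} is $R=\sqrt{-1}\,K$. The components of $L$ and $R$ are a basis over $\C[T_0]$ for the Lie algebra $\bg$, and they satisfy
\begin{equation}
\label{eq-relations}
R\cdot L=0,\qquad T_0L^2-R^2=T_0+\gamma_1^2 ;
\end{equation}
see \cite[Sec.~2]{HS}.

If $N=1$ and $M=2$, put $b=a_2$ and $L'=(x-b)\times\partial$. The separation operator is
\begin{equation}
\label{eq-J}
J=\tfrac12(L\cdot L'+L'\cdot L)-\gamma_1\frac{b\cdot x}{|x|}+\gamma_2\frac{b\cdot(x-b)}{|x-b|}.
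\end{equation}
When $\gamma_2=0$ this is $L^2-b\cdot K$, which commutes with $T_0$, and likewise when $\gamma_1=0$. Since $[T_0,J]$ contains no term in $\gamma_1\gamma_2$, it vanishes for all charges. The operator $J$ commutes with $L_3$, and its principal symbol is $\sJ=\sL\cdot\sL'=\sL^2-b\cdot\sA$.

\begin{defn}
Let $\cP$ be the algebra generated by
\begin{enumerate}[\rm (a)]
\item $h$ and the components of $\sL$ and $\sA$, if $N=M=1$;
\item $h$, $\sL_3$ and $\sJ$, if $N=1$ and $M=2$;
\item $h$ and $\fk$, in every other case.
\end{enumerate}
\end{defn}

\begin{theorem}
\label{thm-main}
The principal symbol of every element of $\Cent(T)$ belongs to $\cP$.
\end{theorem}

We shall prove this for $N=1$ in Section~\ref{sec-one}, and for $N\ge2$ in Section~\ref{sec-several}. The first two theorems of the introduction follow from it and the next corollary.

\begin{corollary}
If the nuclei are not collinear, then $\Cent(T)=\C[T]$. In all cases $\gr\Cent(T_0)=\cP$, and $\Cent(T_0)$ has the presentation given in the introduction.
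\end{corollary}

\begin{proof}
In both situations, each homogeneous element of $\cP$ is the principal symbol of a polynomial in the known symmetries. So these generate the centralizer, by induction on the order. In cases (b) and (c) the generators of $\cP$ are algebraically independent, and the presentation follows from the Poincar\'e-Birkhoff-Witt theorem.

In case (a), filter $\cU(\bg)$ by giving $L$ degree one, and $R$ and $T_0$ degree two. The graded algebra associated to the quotient by \eqref{eq-relations} is a quotient of the abstract commutative algebra
\[
\Gamma=\C[h,\sL,\sA]\,\big/\,(\sL\cdot\sA,\ \sA^2-h\sL^2).
\]
It suffices to show that $\Gamma\to\cP$ is injective. The localization $\Gamma[1/\sL^2]$ is a domain of dimension five. On the locus $\sL^2=0$ the vectors $\sL$ and $\sA$ are null and parallel, so this locus has dimension four. Hence $\Gamma$ is a complete intersection in which $\sL^2$ is not a zero divisor, and so it is a domain of dimension five. The algebra $\cP$ also has dimension five, because $\sL\times\sA=\sL^2p$ and the pairs $(p,\sL)$ are dense in the hypersurface $p\cdot\sL=0$. The kernel is therefore zero.
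\end{proof}

\subsection{Killing tensors}
Write $q$ for a point of $\R^{3N}$ and $\xi$ for the corresponding momentum. Put
\[
\cX=\xi\cdot\partial_q,\qquad \{F,G\}=\partial_\xi F\cdot\partial_qG-\partial_qF\cdot\partial_\xi G .
\]
A \emph{symbol of degree $j$} is a homogeneous polynomial of degree $j$ in $\xi$ with smooth coefficients. It is a \emph{Killing tensor} if it is annihilated by $\cX$.

\begin{lemma}
\label{lem-finite-type}
Let $F$ be a symbol of degree $j$. The derivatives of order $j+1$ of its coefficients are linear combinations, with universal constant coefficients, of the derivatives of order $j$ of the coefficients of $\cX F$.
\end{lemma}

\begin{proof}
The polynomial $\Phi=(v\cdot\partial_q)^{j+1}F$ has bidegree $(j+1,j)$ in $(v,\xi)$, and $(\xi\cdot\partial_v)\Phi=(j+1)(v\cdot\partial_q)^j\cX F$. Now $\xi\cdot\partial_v$ is the lowering operator for a locally finite action of $\mathfrak{sl}(2)$ on polynomials in $(v,\xi)$, and $\Phi$ has weight one. The lowering operator is injective on that weight space.
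\end{proof}

It follows that a Killing tensor of degree $d$ on a connected open set is a polynomial of degree at most $d$ in $q$. In fact it is a polynomial in the linear momenta $\xi_k$ and the angular momenta $q_k\xi_l-q_l\xi_k$ \cite{Tho}. It also follows that if $\cX F$ extends smoothly across a collision plane, then so does $F$. Indeed a function whose differential extends smoothly itself extends smoothly, by the Poincar\'e lemma and because the plane does not disconnect a ball.

Let $S\in\Cent(T)$ have order $d$, and let its symbol be $\sum_js_j$, with $s_j$ of degree $j$. Let $V$ be the potential in $T_0$. The terms of degree $j+1$ in $[T,S]=0$ give
\begin{equation}
\label{eq-transport}
2\cX s_j=-\Delta s_{j+1}+[E,S]_{j+1}+[V,S]_{j+1},
\end{equation}
where the subscripts denote homogeneous parts of symbols. The right side involves only the $s_k$ with $k>j$, and its last term involves only those with $k>j+1$. So the principal symbol $P=s_d$ is a Killing tensor, the symbol $s_{d-1}$ extends smoothly across the collision planes, and
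\begin{equation}
\label{eq-second}
2\cX s_{d-2}=-\{P,V\}+(\text{a symbol that is smooth across the planes}).
\end{equation}
Here $s_j=0$ for $j<0$.

\subsection{The local model and a logarithmic obstruction}
\label{subsec-local}
Choose a point of $\Omega^N$ that lies on exactly one collision plane. Near it we use Euclidean coordinates $(x,y)$, where $x$ is $x_i-a_\alpha$ or $(x_i-x_j)/\sqrt2$. The variable $x$ ranges over a small ball about $0\in\R^3$, and $y$ ranges over a ball $Y\subseteq\R^{3N-3}$. The dual variables are $(p,\eta)$, and $r=|x|$. After the remaining Coulomb terms are absorbed into $E$, we have
\begin{equation}
\label{eq-model}
T=-\Delta_x-\frac{2\gamma}{r}-\Delta_y+E,\qquad \gamma\ne0 .
\end{equation}

\begin{lemma}
\label{lem-log}
The principal symbol $P$ of an element of $\Cent(T)$ satisfies $\{P,p^2\}=0$. That is, it is invariant under $x\mapsto x+tp$, with $y$ held fixed.
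\end{lemma}

\begin{proof}
Fix $p\ne0$ and $\eta$, and integrate \eqref{eq-second} along the segment $(x+tp,y+t\eta)$, $|t|\le\tau$. Here $\tau$ is small, and $x$ is near $0$ and not parallel to $p$. The free flow preserves $P$ and the Poisson bracket, and the endpoints stay away from the plane as $x\to0$. Hence $\{P,Z\}$ extends smoothly to $x=0$, where
\[
Z=\int_{-\tau}^{\tau}\frac{dt}{|x+tp|}=-\frac{\log\,(x\times p)^2}{|p|}+(\text{a function smooth near $x=0$}).
\]
Replace $x$ by $sx$, with $s>0$. Up to a smooth function of $s$, the bracket $\{P,Z\}$ becomes the sum of a rational function of $s$ and $-2\{P,|p|^{-1}\}\log s$. The coefficient of $\log s$ is a polynomial in $s$, and smoothness at $s=0$ forces it to vanish.
\end{proof}

\section{Regular Solutions and the Null Cone}
\label{sec-cone}

Throughout this section we work in the local model \eqref{eq-model}, and $x_1,x_2,x_3$ and $p_1,p_2,p_3$ are the components of the vectors $x$ and $p$. Our goal is Theorem~\ref{thm-regular}, on which the rest of the paper depends.

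Let $\beta\cdot\partial_x$ be the part of $E$ that involves $x$-derivatives. Conjugating $T$ by the exponential of $\frac12\int_0^1x\cdot\beta(tx,y)\,dt$ changes no principal symbols, and it reduces us to the case where
\begin{equation}
\label{eq-gauge}
x\cdot\beta=0 .
\end{equation}
We assume this from now on. Then $E$ commutes with multiplication by $r$.

\subsection{Expansions at a collision}
By \emph{weight} we mean degree of homogeneity in $x$, with $\log r$ given weight zero. Let $\cR_w$ be the space of polynomials in $x$ and $r$ of weight $w$, with coefficients in $C^\infty(Y)$. If $\cH_\ell\subseteq\cR_\ell$ is the subspace of harmonic polynomials in $x$, then
\[
\cR_w=\bigoplus_{\ell\le w}r^{w-\ell}\cH_\ell=\cH_w\oplus r\cR_{w-1}.
\]
On the summand $r^{w-\ell}\cH_\ell$ the operator $r^2\Delta_x$ is multiplication by $(w-\ell)(w+\ell+1)$. Therefore
\begin{equation}
\label{eq-laplace}
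\Delta_x\colon r\cR_{w-1}\longrightarrow r^{-1}\cR_{w-1}\quad\text{is bijective.}
\end{equation}

Let $\cR=\prod_{w\ge0}\cR_w$. A function $f$ that is smooth for $x\ne0$ \emph{has an expansion} if there is a series in $\cR[r^{-1},\log r]$ with the following property. For each $k$, any given partial derivative of the difference between $f$ and a sufficiently long partial sum is $O(r^k)$, locally uniformly in $y$. Such functions form a ring that is closed under differentiation. Note that the powers of $r^{-1}$ and $\log r$ in an element of $\cR[r^{-1},\log r]$ are bounded independently of the weight.

\begin{lemma}
\label{lem-expansion}
The coefficients of every $S\in\Cent(T)$ have expansions.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-finite-type} and descending induction in \eqref{eq-transport}, it suffices to show that $f$ has an expansion whenever its first $x$-derivatives do. The Euler operator $x\cdot\partial_x$ is surjective on $\cR[r^{-1},\log r]$; in weight zero, inverting it raises the power of $\log r$ by one. Choose a series $g$ for which $x\cdot\partial_xg$ is the expansion of $x\cdot\partial_xf$. Integration along rays shows that $f$ is asymptotic to $g+c$, where $c$ is a smooth function of $x/r$ and $y$. The angular derivatives of $f$ have expansions. By comparing terms of weight zero, we find that the spherical Laplacian of $c$ is a finite sum of spherical harmonics. So the same is true of $c$, and $c\in\cR[r^{-1}]$.
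\end{proof}

\subsection{The family of regular solutions}
Let $\lambda$ be an indeterminate, and let $\cR_\lambda=\prod_{w\ge0}\cR_w[\lambda]$. Operators whose coefficients have expansions act on formal series through those expansions.

\begin{defn}
A \emph{regular solution} is an element $\psi\in\cR_\lambda$ with $T\psi=\lambda\psi$. A differential operator $B$ whose coefficients have expansions is \emph{regular} if there is some $\ell_0$ such that $B\psi\in\cR_\lambda$ for every regular solution $\psi$ with no terms of weight less than $\ell_0$.
\end{defn}

\begin{lemma}
\label{lem-solutions}
\begin{enumerate}[\rm (a)]
\item For each $f\in\cR_\ell$ there is a regular solution $\psi$, with no terms of weight less than $\ell$, such that $\psi-f\in r\cR_\lambda$.
\item Every $S\in\Cent(T)$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the eigenvalue equation as
\begin{equation}
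\label{eq-eigen}
\Delta_x\psi=-(2\gamma r^{-1}+\lambda+\Delta_y-E)\psi .
\end{equation}
By \eqref{eq-gauge}, the operator $E$ preserves $\cR$ and does not lower weights. So the part of weight $w-2$ on the right involves only the terms of $\psi$ of weight less than $w$. If these terms lie in $\cR_\lambda$, then that part lies in $r^{-1}\cR_{w-1}[\lambda]$.

For (a), begin with the component of $f$ in $\cH_\ell$, and solve for the higher terms using \eqref{eq-laplace}.

For (b), observe that if $\ell_0$ is large, then $S\psi$ is a formal solution of \eqref{eq-eigen} with no terms of negative weight. Suppose that its terms of weight less than $w$ lie in $\cR_\lambda$. By \eqref{eq-laplace}, its term of weight $w$ differs from an element of $\cR_w[\lambda]$ by a function that is harmonic for $x\ne0$. This function has weight $w\ge0$, so its singularity at $0$ is removable, and it is a polynomial.
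\end{proof}

\subsection{Restriction to the null cone}
On the complex quadric $r^2=x^2$ we use the coordinates
\[
u=x_1+\sqrt{-1}\,x_2,\qquad z=x_3,\qquad r,
\]
which are valid where $u\ne0$, since $x_1-\sqrt{-1}\,x_2=(r^2-z^2)/u$. The equation $r=0$ defines the null cone. The derivatives $\partial_u$, $\partial_z$ and $\partial_r$ will always refer to these coordinates. The chain rule gives
\begin{equation}
\label{eq-delta}
\Delta_x=\partial_r^2+\frac2r(\cE+1)\partial_r+\partial_z^2,\qquad \cE=u\partial_u+z\partial_z .
\end{equation}

Let $\cS$ be the ring of formal series, with weights bounded below, whose homogeneous terms lie in $C^\infty(Y)[u^{\pm1},z,r]$. It contains $\cR$. Let $\cD$ be the ring of differential operators in $u,z,r,y$ with coefficients in $\cS$. We filter $\cD[\lambda]$ by order, \emph{giving $\lambda$ order two}. By \eqref{eq-delta} the operator
\[
\cL=r(\lambda-T)=r\partial_r^2+2(\cE+1)\partial_r+2\gamma+r(\lambda+G),\qquad G=\partial_z^2+\Delta_y-E,
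\]
belongs to $\cD[\lambda]$ and has order two. By \eqref{eq-gauge} we can write $G=\sum_{i\ge0}r^iG_i$, where the $G_i$ are operators in $u,z,y$ alone.

Expand a regular solution as $\psi=\sum_{j\ge0}r^j\psi_j(u,z,y)$. The coefficient of $r^{j-1}$ in the equation $\cL\psi=0$ is
\begin{equation}
\label{eq-recursion}
j(2\cE+j+1)\psi_j+2\gamma\psi_{j-1}+\lambda\psi_{j-2}+\sum_{i\ge0}G_i\psi_{j-2-i}=0 .
\end{equation}
Define rational functions $c_j(\ell)$ by $c_{-1}=0$, $c_0=1$ and
\begin{equation}
\label{eq-c}
-j(2\ell+j+1)\,c_j=
\begin{cases}
c_{j-2}& j\ge2\text{ even},\\
c_{j-2}+2\gamma c_{j-1}& j\ge1\text{ odd}.
\end{cases}
\end{equation}

\begin{lemma}
\label{lem-top}
Let $0\le k\le\ell$ and $\varphi\in C^\infty(Y)$. Let $\psi$ be the solution that Lemma~\textup{\ref{lem-solutions}} attaches to $f=u^{\ell-k}z^k\varphi$. For $j\le\ell$ the series $\psi_j$ is a polynomial in $\lambda$, and
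\[
\psi_j=c_j(\ell)\,\lambda^{\lfloor j/2\rfloor}f+(\text{lower powers of $\lambda$}).
\]
\end{lemma}

\begin{proof}
We have $\psi_0=f$ and $\cE f=\ell f$. The terms of $\psi_j$ have weight at least $\ell-j\ge0$, so $2\cE+j+1$ is invertible on them. Now use induction in \eqref{eq-recursion}. The terms involving $G_i$ have degree less than $\lfloor j/2\rfloor$ in $\lambda$, and so does $\psi_{j-1}$ when $j$ is even.
\end{proof}

The perturbation $E$ does not appear in \eqref{eq-c}. The charge does, and the next lemma is where its nonvanishing is used.

\begin{lemma}
\label{lem-poles}
The functions $c_1,c_2,\dots$ are linearly independent modulo polynomials in $\ell$.
\end{lemma}

\begin{proof}
At $\ell=-(j+1)/2$ the functions $c_i$ with $i<j$ are finite, and for $0<i<j$ the factor $-i(2\ell+i+1)$ equals $i(j-i)$, which is positive. By induction on $i$, the value of $c_i$ there is positive for even $i$, and is a positive multiple of $\gamma$ for odd $i$. So the right side of \eqref{eq-c} is nonzero at this point. Thus $c_j$ has a pole that none of its predecessors has.
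\end{proof}

\subsection{The regularity theorem}
We can now show that a regular operator has no pole along the null cone, apart from the poles that come from $T$ itself.

\begin{proposition}
\label{prop-division}
Let $B$ be a regular operator of order at most $d$, and let $B^\circ$ be the part of its expansion that is free of $\log r$. Then $B^\circ=\sum_{2j\le d}B_jT^j$, where $B_j\in\cD$ has order at most $d-2j$.
\end{proposition}

\begin{proof}
Call the solutions in Lemma~\ref{lem-top} with $\ell\ge\max(\ell_0,d)$ \emph{test solutions}. For each of them $B^\circ\psi=B\psi\in\cR_\lambda$. We shall prove the following claim.

\smallskip
\emph{Let $n\ge1$. Suppose that $C\in r^{-n}\cD[\lambda]$ has order at most $d$ and maps every test solution into $\cR_\lambda$. Then there is some $Q\in\cD[\lambda]$, of order at most $d-2$, such that $C-r^{-n}Q\cL\in r^{1-n}\cD[\lambda]$.}
\smallskip

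Put $e_j=\partial_r^j/j!$. Modulo $r\cD[\lambda]$ we have $r^nC\equiv\sum_{j\le d}m_je_j$, where $m_j$ is an operator in $u,z,y$, polynomial in $\lambda$, of order at most $d-j$. Put $\zeta=z/u$. In the coordinates $(u,\zeta)$ the operator $\cE$ is the Euler operator in $u$, so each $m_j$ is a polynomial in $\partial_\zeta$, $\partial_y$ and $\cE$, with coefficients on the left.

For $j\ge1$ the operator $e_{j-1}\cL$ has order $j+1$, and as in \eqref{eq-recursion} we have
\[
e_{j-1}\cL\equiv j(2\cE+j+1)e_j+(\text{terms in $e_0,\dots,e_{j-1}$}).
\]
For $j=d,d-1,\dots,1$ in turn, divide $m_j$ on the right by $2\cE+j+1$, and subtract the corresponding left multiple of $e_{j-1}\cL$. The quotient has order at most $d-j-1$, so the multiple has order at most $d$. We arrive at
\[
r^nC-Q\cL\equiv\sum_{j\le d}m_je_j ,
\]
where now $m_1,\dots,m_d$ \emph{do not involve $\cE$}. We shall show that all the $m_j$ vanish.

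Applying both sides to a test solution and setting $r=0$ gives $\sum_jm_j\psi_j=0$. If some $m_j$ is nonzero, let $\nu$ be the largest of the numbers $\deg_\lambda m_j+\lfloor j/2\rfloor$. Let $\overline m_j$ be the coefficient of $\lambda^{\nu-\lfloor j/2\rfloor}$ in $m_j$, so that not all the $\overline m_j$ are zero. By Lemma~\ref{lem-top}, the coefficient of $\lambda^\nu$ yields
\[
u^{-\ell}\,\overline m_0(u^\ell\zeta^k\varphi)+\sum_{j\ge1}c_j(\ell)\,\overline m_j(\zeta^k\varphi)=0 .
\]
For fixed $k$ and $\varphi$ this holds for all large integers $\ell$, and the first term is a polynomial in $\ell$. By Lemma~\ref{lem-poles} every term vanishes separately. Since $k$ and $\varphi$ are arbitrary, all the $\overline m_j$ are zero. This contradiction proves the claim.

The operator $B^\circ$ lies in $r^{-n}\cD$ for some $n$, and $\cL$ annihilates the test solutions. So by repeated use of the claim, $B^\circ$ differs by a left multiple of $\lambda-T$ from an element $\sum_jB_j\lambda^j\in\cD[\lambda]$ of order at most $d$. The substitution $\sum_jC_j\lambda^j\mapsto\sum_jC_jT^j$ annihilates left multiples of $\lambda-T$, and the proposition follows.
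\end{proof}

Let $\pi_u$, $\pi_z$ and $\pi_r$ be the symbols of $\partial_u$, $\partial_z$ and $\partial_r$. In the coordinates $x$, the vector fields $u\partial_u$ and $u\partial_z$ are linear and annihilate $x^2$. Hence
\begin{equation}
\label{eq-pi}
u\pi_u\ \text{and}\ u\pi_z\ \text{are linear forms in $x\times p$},\qquad
\pi_r=\frac{r\,(p_1+\sqrt{-1}\,p_2)}{u}.
\end{equation}

\begin{defn}
A polynomial in $(x,p)$ is \emph{regular} if it belongs to the ring
\[
\cQ=\C[u^{\pm1},z,r,\pi_u,\pi_z,\pi_r,p^2].
\]
\end{defn}

\begin{theorem}
\label{thm-regular}
Let $B$ be a regular operator, for instance an element of $\Cent(T)$, whose principal symbol $F$ extends smoothly to $x=0$. Then for fixed $y$ and $\eta$, every homogeneous term in the Taylor series of $F$ at $x=0$ is a regular polynomial.
\end{theorem}

\begin{proof}
The Taylor series of $F$ is the part of top degree in the symbol of $B^\circ$. By Proposition~\ref{prop-division} it is a polynomial in $\pi_u,\pi_z,\pi_r,\eta$ and $p^2+\eta^2$, with coefficients in $\cS$. The generators of $\cQ$ are homogeneous in $x$, so we may separate the homogeneous terms.
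\end{proof}

\subsection{Regular polynomials}
We shall need four properties of the ring $\cQ$.

\begin{lemma}
\label{lem-regular}
Let $F$ be a polynomial in $(x,p)$.
\begin{enumerate}[\rm (a)]
\item The components of $x\times p$ and $p\times(x\times p)$ are regular.
\item If $p^2F$ is regular, then so is $F$.
\item If $F$ is regular and $x^2=x\cdot p=0$, then $F(x,p+sx)$ is independent of $s$.
\item If $F$ is regular and homogeneous of degree $d$ in $p$, and if $p\neq0$ and $p^2=x'\cdot p=0$, then $F(p+\varepsilon x'+\varepsilon^2x'',p)=O(\varepsilon^d)$ for every $x''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=u\pi_u+z\pi_z$. Taking symbols in \eqref{eq-delta} gives
\begin{equation}
\label{eq-hypersurface}
r(p^2-\pi_r^2-\pi_z^2)=2e\pi_r .
\end{equation}

(a) We have $p=\pi_u\nabla u+\pi_z\nabla z+\pi_rx/r$ and $x\cdot p=e+r\pi_r$. So $x\times p$ is regular, and by \eqref{eq-hypersurface} so is $(x\cdot p)p$.

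(b) The first six generators of $\cQ$ are algebraically independent. The relation \eqref{eq-hypersurface} is linear in the seventh and is irreducible, so it generates all relations. It follows that $p^2$ is not a zero divisor in $\cQ/r\cQ$. Now $r^nF\in\cQ$ for some least $n\ge0$. If $n$ were positive, then $p^2r^nF\in r\cQ$ would give $r^nF\in r\cQ$, contrary to the choice of $n$.

(c) By continuity we may assume that $u\ne0$. Along the given line $r=\pi_r=0$, and $x$, $x\times p$ and $p^2$ are constant. By \eqref{eq-pi}, every generator of $\cQ$ is constant.

(d) By density we may assume that $u\ne0$ at $\varepsilon=0$. Along the given curve $r$ and $x\times p$ are $O(\varepsilon)$, and hence so are $\pi_u,\pi_z,\pi_r$. Since $p^2=0$, the function $F$ is a form of degree $d$ in these three quantities, with bounded coefficients.
\end{proof}

\section{One Electron}
\label{sec-one}

In this section we prove Theorem~\ref{thm-main} for $N=1$. By Theorem~\ref{thm-regular}, it suffices to show that a Killing tensor $P$ of degree $d$ belongs to $\cP$ if it is \emph{regular at every nucleus} $a$, in the sense that $P(a+x,p)$ is a regular polynomial.

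\subsection{Orders of vanishing on null lines}
Fix a nonzero null vector $p$. Since $P(x+tp,p)=P(x,p)$, the function $P(\,\cdot\,,p)$ is a polynomial of degree at most $d$ on the plane $\C^3/\C p$. As linear coordinates on this plane we take $\sD=x\cdot p$ and any independent linear form $w$. We define the \emph{order at $a$} of a polynomial on the plane to be the least degree of a term in its Taylor expansion at $a$, where $\sD-a\cdot p$ has degree two and $w-w(a)$ has degree one. Orders add under multiplication. Lemma~\ref{lem-regular}(d) says that
\begin{equation}
\label{eq-order}
\text{if $P$ is regular at $a$, then $P(\,\cdot\,,p)$ has order at least $d$ at $a$.}
\end{equation}

In each of the three propositions below, it will suffice to show that $P$ agrees, when $p^2=0$, with an element of degree $d$ of the stated algebra. Indeed the elements of that algebra are Killing tensors, and they are regular at the relevant nuclei by Lemma~\ref{lem-regular}(a). The difference is then $p^2$ times a Killing tensor of degree $d-2$. This tensor is regular at the same nuclei by Lemma~\ref{lem-regular}(b), and induction on $d$ completes the proof.

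\subsection{One nucleus}

\begin{proposition}
\label{prop-one}
A Killing tensor is regular at $0$ if and only if it belongs to $\C[p^2,\sL,\sA]$.
\end{proposition}

\begin{proof}
We use the twistor coordinates on null lines. Identify $\C^3$ with the traceless $2\times2$ matrices by means of the Pauli matrices. The null vectors are then the matrices $p=\sigma\sigma^t\epsilon$, where $\sigma\in\C^2$ and $\epsilon$ is the standard skew matrix. For $\sigma\ne0$, the map $x\mapsto\omega=x\sigma$ is onto $\C^2$ with kernel $\C p$. So on $p^2=0$ the tensor $P$ is a regular function of $(\omega,\sigma)$ for $\sigma\ne0$, and by Hartogs' theorem it is a polynomial. Moreover $\sD$ is a nonzero multiple of $\det(\omega,\sigma)$. Since $\omega\sigma^t\epsilon=xp=\sD+\sqrt{-1}\,\sL$, the products $\omega_i\sigma_j$ are linear forms in $\sD$ and $\sL$.

Let $P_k$ be the part of $P$ of degree $k$ in $x$. The part $P_d$ is a polynomial in $\sL$, because $P$ is a polynomial in $p$ and $\sL$. Suppose that $k<d$. Then $P_k$ has bidegree $(k,2d-k)$ in $(\omega,\sigma)$, and by \eqref{eq-order} it is divisible by $\sD^{d-k}$. If the quotient is nonzero, it has bidegree $(2k-d,d)$. It is then a combination of products of $2k-d$ factors $\omega_i\sigma_j$ and $d-k$ components of $p$. So on $p^2=0$, the function $P_k$ is a polynomial in $\sD$, $\sL$ and $\sD p$ in which every monomial contains a component of $\sD p$. But on $p^2=0$ we have
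\[
\sD p=-\sA,\qquad \sD\sA=\sL\times\sA ,
\]
and these identities eliminate $\sD$.
\end{proof}

\subsection{Two nuclei}

\begin{proposition}
\label{prop-two}
A Killing tensor that is regular at $a_1=0$ and at $a_2=b$ belongs to $\C[p^2,\sL_3,\sJ]$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop-one}, the space of such tensors is invariant under rotations about the third axis. So we may assume that $P$ is a weight vector for these rotations.

Let $p$ be null, with third component $p_3\ne0$. We may take $w=\sL_3$, which vanishes at both nuclei. Write $P=\sum_jq_j(\sD)\sL_3^j$, where $q_j$ has degree at most $d-j$. By \eqref{eq-order}, the polynomial $q_j$ vanishes to order at least $(d-j)/2$ at each of the distinct points $0$ and $b\cdot p$. On null vectors $\sJ=-\sD(\sD-b\cdot p)$. Therefore
\[
P=\sum_{j+2k=d}C_{j}(p)\,\sL_3^j\sJ^k .
\]
Complex rotations about the axis, together with scalings, act transitively on the null vectors with $p_3\ne0$. So $C_j(p)=C_j\,\chi(p)^m$, where the $C_j$ are constants, $\chi(p)=(p_1+\sqrt{-1}\,p_2)/p_3$, and the integer $m$ is determined by the weight.

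It remains to show that $m=0$, unless all the $C_j$ vanish. The terms of degree $d$ in $x$ give
\[
P_d=\chi(p)^m\sum_{j+2k=d}C_j\,\sL_3^j(\sL^2)^k ,
\]
and $P_d$ is a polynomial in $\sL$. If $p$ and $p'$ are generic null vectors, then $p\times p'$ can be written both as $x\times p$ and as $x'\times p'$, and it is a generic vector in $\C^3$. Hence $\chi(p)^m=\chi(p')^m$, and so $m=0$.
\end{proof}

\subsection{Three or more nuclei}

\begin{proposition}
Let $P$ be a Killing tensor that is regular at $a_1$, at $a_2$ and at a third point $a$. If $a$ lies on the axis, then $P\in\C[p^2,\sL_3]$. If it does not, then $P\in\C[p^2]$.
\end{proposition}

\begin{proof}
We may assume that $P$ does not vanish identically on $p^2=0$. By Proposition~\ref{prop-two}, its restriction there is a constant times a product of factors $\sL_3$, of degree one, and factors
\[
\sJ-s\sL_3^2=-\sD(\sD-b\cdot p)-s\sL_3^2\qquad(s\in\C),
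\]
of degree two. We compute their orders at $a$ for a generic null vector $p$, noting that $\sJ(a,p)\ne0$.

If $a$ is on the axis, then $\sL_3$ has order one and every quadratic factor has order zero. If $a$ is off the axis, then $\sL_3$ has order zero. A quadratic factor then has order at most one, for if it vanishes at $a$, then $s\ne0$, and its derivative $-2s\sL_3$ in the coordinate $w=\sL_3$ is nonzero there.

By \eqref{eq-order}, the sum of the orders is at least the sum of the degrees. So in the first case only the factor $\sL_3$ can occur, and in the second case there are no factors.
\end{proof}

This completes the proof of Theorem~\ref{thm-main} for one electron.

\section{Several Electrons}
\label{sec-several}

We now assume that $N\ge2$, and subscripts on $x$ and $p$ once more label the electrons. We shall finish the proof of Theorem~\ref{thm-main}, and then compute the centralizer exactly for an arbitrary external potential.

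\subsection{The principal symbol}
Let $P$ be the principal symbol of an element of $\Cent(T)$. It is a polynomial, so the identities obtained near a point of a collision plane hold for all complex values of the variables.

\begin{lemma}
There is a polynomial $f$ such that $P=f(p_1,\dots,p_N,\sL)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-log} to the planes $x_i=0$ and $x_i=x_j$. The resulting flows generate all the translations $x_i\mapsto x_i+\sum_js_{ij}p_j$ with $(s_{ij})$ symmetric. For generic momenta these translations form a space of dimension $3N-3$, which lies in the kernel of the linear map $(x_i)\mapsto\sL$. This map is onto $\C^3$ whenever the $p_i$ span a space of dimension at least two. So $P$ is constant on its fibers for generic momenta, and by continuity whenever the map is onto. It therefore descends to a regular function of $\sL$ and of these momenta. The excluded momenta have codimension $2N-2\ge2$, so this function is a polynomial.
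\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} for $N\ge2$]
Suppose that $p_1^2\ne0$, and let $v$ span one of the two null lines orthogonal to $p_1$. Take $x_1=tv$, and $x_i=0$ for $i\ge3$. By Theorem~\ref{thm-regular} and Lemma~\ref{lem-regular}(c), applied at the plane $x_1=0$, the value of
\[
f(p_1+sv,p_2,\dots,p_N,\sL),\qquad \sL=tv\times p_1+x_2\times p_2,
\]
is independent of $s$. The vector $v\times p_1$ is a nonzero multiple of $v$. So if $v\cdot p_2\ne0$, then $\sL$ takes every value in $\C^3$ as $t$ and $x_2$ vary. The two choices of $v$ span the orthogonal complement of $p_1$. Hence $f$ is invariant under rotations of $p_1$ alone, with $\sL$ and the other momenta held fixed.

The same holds for every $p_i$, so $f$ is a polynomial in $p_1^2,\dots,p_N^2$ and $\sL$. The formula for $\sL$ keeps its form in the coordinates $(x_i\pm x_j)/\sqrt2$. So the same argument, at the plane $x_i=x_j$, shows that $f$ is invariant under rotations of $p_i-p_j$ with $p_i+p_j$ fixed. These rotations change $p_i^2-p_j^2$ and preserve $p_i^2+p_j^2$. It follows that $P=f(h,\sL)$ for a polynomial $f$ in four variables.

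If $a$ is another nucleus, then $P$ is likewise a polynomial in $h$ and $\sL-a\times\sum_ip_i$. The seven functions given by $h$, $\sL$ and $\sum_ip_i$ are algebraically independent. So $f$ is invariant under translation of $\sL$ by all vectors orthogonal to $a$, and it depends only on $h$ and $a\cdot\sL$. As this holds for every nucleus, $P\in\cP$.
\end{proof}

\subsection{External potentials}

\begin{theorem}
\label{thm-external}
Let $N\ge2$ and $T=T_0+\sum_iW(x_i)$, with $W\in C^\infty(\Omega)$. Let $\fk_W$ be the annihilator of $W$ in $\fk$. Then $\Cent(T)\cong\C[T]\otimes\cU(\fk_W)$.
\end{theorem}

Fix $S\in\Cent(T)$ of order $d$, with principal symbol $f(h,\sL)=\sum_jf_j(\sL)h^j$. Let $U_m=(x\times\nabla W)_m$ for $m=1,2,3$, and put
\begin{equation}
\label{eq-G}
G=\sum_{m}\frac{\partial f}{\partial\sL_m}(h,\sL)\sum_iU_m(x_i).
\end{equation}
The proof rests on a second application of the regularity theorem.

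\begin{lemma}
\label{lem-G}
In the local model at the plane $x_1=0$, or at the plane $x_1=x_2$, the Taylor terms of positive degree in $x$ of $G|_{p=0}$ vanish on null vectors $x$.
\end{lemma}

\begin{proof}
The operator $T$ equals its formal transpose $T^t$. So without changing the principal symbol we may assume that $S^t=(-1)^dS$. Let $\widehat f_j$ be the symmetrization of $f_j$, regarded as a polynomial in the operators $L_m$, and put
\[
B=S-\sum_j\widehat f_j\,(-T)^j .
\]
Since $[L_m,T]=\sum_iU_m(x_i)$ has order zero, each $[\widehat f_j,T^j]$ has order at most $d-3$. Hence so does $B-(-1)^dB^t$, and it follows that $B$ has order at most $d-2$. Let $F$ be its symbol of degree $d-2$. The terms of degree $d-1$ in $[T,B]$ give
\begin{equation}
\label{eq-FG}
-2\cX F=G .
\end{equation}
In particular $F$ extends smoothly across the plane.

At either plane, $L_m$ is the sum of $(x\times\partial_x)_m$ and a vector field in $y$, so it preserves $\cR_\lambda$. The operator $T$ acts on regular solutions as $\lambda$. Therefore $B$ is regular. By Theorem~\ref{thm-regular} and Lemma~\ref{lem-regular}(c), for null $x$ we have $F|_{p=sx}=F_0$ as Taylor series, where $F_0=F|_{p=0}$. Also $G|_{p=sx}=G|_{p=0}$, by \eqref{eq-G}. So on null vectors \eqref{eq-FG} becomes
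\[
-2s\,(x\cdot\partial_x)F_0-2(\eta\cdot\partial_y)F_0=G|_{p=0}.
\]
The coefficient of $s$ shows that the terms of positive degree in $F_0$ vanish on null vectors. The constant term then gives the lemma.
\end{proof}

Let $\fs\subseteq\C^3$ be the span of all values of the gradient of $f$ with respect to $\sL$. Its orthogonal complement $\fn$ consists of the vectors $s$ for which the derivative $\partial_sf$ in the variable $\sL$ vanishes identically. Viewed as a space of linear forms in $\sL$, the space $\fs$ lies in $\fk$, and $f$ is a polynomial in $h$ and $\fs$. Let $H_m$ be the traceless part of the Hessian of $U_m$.

\begin{lemma}
\label{lem-hessian}
If $s\in\fs$, then $\sum_ms_mH_m=0$ on $\Omega$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-G} at $x_1=x_2=c$, where $c\in\Omega$ is not a nucleus, with $p_1=p_2=v$ and the other momenta zero. A quadratic form that vanishes on null vectors has zero traceless part. So the terms of degree two give
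\[
\sum_m\frac{\partial f}{\partial\sL_m}(2v^2,2c\times v)\,H_m(c)=0 .
\]
As $v$ ranges over $\C^3$, the pair $(2v^2,2c\times v)$ ranges over the hyperplane $c\cdot\sL=0$. So if $s\in\C^3$ is formed by taking the same matrix entry from $H_1(c)$, $H_2(c)$ and $H_3(c)$, then $c\cdot\sL$ divides $\partial_sf$.

Let $Z\subseteq\mathbb P(\C^3/\fn)\times\mathbb P^2$ be the closed set of pairs $([s],[c])$ for which $c\cdot\sL$ divides $\partial_sf$. If its projection to the second factor is not surjective, then all the vectors $s$ just described lie in $\fn$, first for generic $c$ and then by continuity for all $c$. This is the assertion of the lemma.

Suppose instead that the projection is surjective. A nonzero polynomial has finitely many linear factors, so the projection to the first factor has finite fibers. Hence $\fn=0$ and $\dim Z=2$. The fiber over a generic $[c]$ is a finite projective subspace, so it is a single point $[s(c)]$. The rational map $[c]\mapsto[s(c)]$ has finite fibers, so generically it has rank two. On a dense open subset of $\Omega$ we can therefore write
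\[
H_2=s_2H_1,\qquad H_3=s_3H_1,
\]
where $s_2$ and $s_3$ are smooth functions with linearly independent gradients.

For a traceless Hessian $H$, the matrix $\sum_{k,l}\varepsilon_{ikl}\partial_kH_{lj}$ is skew in $(i,j)$. Applying this to $H_1$ and to $s_mH_1$, we find that $H_1$ commutes with the skew matrix $v\mapsto\nabla s_m\times v$, for $m=2,3$. Two independent elements of $\mathfrak{so}(3,\C)$ generate a subalgebra containing a Borel subalgebra, and this annihilates no nonzero vector in the five-dimensional irreducible representation. So $H_1=0$, and all the $H_m$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-external}]
Let $s\in\fs$ and $U=\sum_ms_mU_m$. By Lemma~\ref{lem-hessian} and the connectedness of $\Omega$, the function $U$ is the sum of a multiple of $x^2$ and an affine function. The linear terms in Lemma~\ref{lem-G} at the plane $x_1=0$ give $\nabla U(0)=0$, because the values of $(h,\sL)$ on the other electrons are Zariski dense in $\C^4$. Since $U$ is a derivative of $W$ along a rotation, it has mean zero on small spheres about $0$. Hence $U=0$, and $\fs\subseteq\fk_W$.

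So $S$ has the same principal symbol as an element of $\C[T]\cdot\cU(\fk_W)$, and induction on the order shows that this algebra is all of $\Cent(T)$. There are no further relations, since $h$ and the components of $\sL$ are algebraically independent.
\end{proof}

\begin{remark}
With a magnetic field, Theorem~\ref{thm-main} holds but the statement of Theorem~\ref{thm-external} must change. For an atom, the operator $T_0+\sqrt{-1}\,L_3$ commutes with $L^2$, although it does not commute with $L_1$ or $L_2$.
\end{remark}

\section{Linear Molecules with One Electron}
\label{sec-linear}

In this last section we take $N=1$, $\Omega=\R^3$ and $T=T_0+W$, where $W$ is a Schwartz function. We assume that there are $M\ge2$ nuclei, all on the third axis.

\subsection{The list of centralizers}
When $M=2$, write $\sJ=p\cdot\Lambda p$, where $\Lambda(x)$ is a symmetric matrix. The differential part of \eqref{eq-J} is $\partial\cdot\Lambda\partial$, since both operators are symmetric, annihilate constants and have the same principal symbol. If $\Lambda\nabla W=\nabla U$ for some function $U$, then
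\[
[W,J]=-2\nabla U\cdot\partial-\Delta U=[-\Delta,U],
\]
and so $J-U$ commutes with $T$. This is the classical condition for separation in spheroidal coordinates. We shall show that it is the only way in which a hidden symmetry can survive.

\begin{theorem}
\label{thm-linear}
If $W$ is not invariant under rotations about the axis, then $\Cent(T)=\C[T]$. If it is invariant, then $\Cent(T)=\C[T,L_3]$, unless $M=2$ and $\Lambda\nabla W$ is a gradient $\nabla U$. In that case $\Cent(T)=\C[T,L_3,J-U]$.
\end{theorem}

\subsection{Integration over lines}
Let $S\in\Cent(T)$ have order $d$. By Theorem~\ref{thm-main} its principal symbol is $f(p^2,\sL_3,\sJ)$, where $f$ does not involve $\sJ$ if $M\ge3$. Write $f_{\sL}$ and $f_{\sJ}$ for the derivatives of $f$ in its last two variables. The X-ray transform
\[
X(x,p)=\int_{\R}W(x+tp)\,dt\qquad(|p|=1)
\]
is a smooth function on the space of oriented lines, which is the symplectic manifold $T^*S^2$. So are $\sL_3$ and $\sJ$.

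\begin{lemma}
\label{lem-xray}
On the space of lines, $f_{\sL}\{\sL_3,X\}+f_{\sJ}\{\sJ,X\}=0$.
\end{lemma}

\begin{proof}
The commutators $[L_3,T]$ and $[J,T]$ have orders at most zero and one. Subtract $f(-T,L_3,J)$ from $S$, with the powers of $T$ on the right, and argue as for \eqref{eq-FG}. We obtain a symbol $F$ of degree $d-2$ with
\[
-2\cX F=f_{\sL}\{\sL_3,W\}+f_{\sJ}\{\sJ,W\}.
\]
The right side has Schwartz coefficients. By Lemma~\ref{lem-finite-type}, the symbol $F$ is smooth on $\R^3$, and its derivatives of order $d-1$ are Schwartz. A function on $\R^3$ with Schwartz gradient is the sum of a constant and a Schwartz function. So by induction $F$ is the sum of a polynomial and a symbol with Schwartz coefficients. The polynomial must be a Killing tensor, and therefore $\cX F$ has integral zero on every line.
\end{proof}

\subsection{Monodromy}
Suppose that $M=2$ and that the nuclei are a distance $2\delta$ apart. Let $(\mu,\phi)$ be the height and longitude of $p\in S^2$, and let $\nu$ be the momentum conjugate to $\mu$. If angular momentum is measured from the midpoint of the nuclei, then $\sJ$ is its square minus $\delta^2(1-\mu^2)$. That is,
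\[
\sJ=(1-\mu^2)\nu^2+\frac{\sL_3^2}{1-\mu^2}-\delta^2(1-\mu^2).
\]
The next proof uses the monodromy of this integrable system, which was studied in \cite{DDN}.

\begin{lemma}
\label{lem-monodromy}
If $f_{\sJ}$ is not the zero polynomial, then $X$ is invariant under rotations about the axis.
\end{lemma}

\begin{proof}
On the level $(\sL_3,\sJ)=(l,j)$, the flow of $\sJ$ satisfies
\[
\dot\mu^2=4(1-\mu^2)\bigl(j+\delta^2(1-\mu^2)\bigr)-4l^2,\qquad \dot\phi=\frac{2l}{1-\mu^2}.
\]
Over the connected open set $\mathcal V=\{j>l^2-\delta^2\}\setminus\{(0,0)\}$ the levels are regular, and each is a single torus. On each of them the flow first returns to the rotation orbit of its starting point after a time $\tau$, having turned through an angle $\Theta\in\R/2\pi\mathbb Z$. Both $\tau$ and $\Theta$ are real-analytic on $\mathcal V$.

For $l\ne0$ the angle is represented by $\int_0^\tau\dot\phi\,dt$, which is odd in $l$. As $l\to0^+$ this integral tends to $0$ if $j<0$, because the orbit stays away from the poles. It tends to $2\pi$ if $j>0$, because the orbit passes once by each pole. So continuation around $(0,0)$ changes a real branch of $\Theta$ by $\pm4\pi$.

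Suppose that the Fourier component $X_m$ of $X$ under rotations is nonzero for some $m\ne0$. It satisfies the equation in Lemma~\ref{lem-xray}. Following the flow of $\sJ$ for time $\tau$, on a torus where $X_m$ and $f_{\sJ}$ are nonzero, we find that $m(\Theta+\tau f_{\sL}/f_{\sJ})\in2\pi\mathbb Z$. So on some disc in $\mathcal V$ there are a branch of $\Theta$ and a constant $C$ with
\[
(\Theta-C)f_{\sJ}+\tau f_{\sL}=0 .
\]
Continue this identity around $(0,0)$ and subtract. We obtain $f_{\sJ}=0$ when $p^2=1$, and hence identically, by homogeneity. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-linear}]
If $f$ involves $\sL_3$ or $\sJ$, then $X$ is invariant under rotations about the axis, by Lemmas~\ref{lem-xray} and \ref{lem-monodromy}. So is $W$, since the X-ray transform is injective.

If $f$ involves $\sJ$, then Lemma~\ref{lem-xray} now gives $\{\sJ,X\}=0$. This says that the Schwartz vector field $\Lambda\nabla W$ has zero line integral along every line. By the Fourier slice theorem, its Fourier transform at $\xi$ is parallel to $\xi$. So it has zero curl, and it is a gradient.

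In every case, therefore, $S$ has the same principal symbol as a polynomial in the symmetries listed in the theorem. Induction on the order completes the proof. The listed generators commute with one another, and their principal symbols are algebraically independent.
\end{proof}

\end{document}
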